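\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\renewcommand{\Join}{\bigvee}
\newcommand{\Meet}{\bigwedge}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\title{Minimal non-faces of the canonical join complex}
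\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard proved that a finite join-semidistributive lattice has a flag canonical join complex exactly when it is semidistributive.
We show that, in general, the size of the largest minimal non-face is determined by an $n$-ary form of the meet-semidistributive law, and we relax both of Barnard's hypotheses.
For finite lattices, working with the complex of minimal join representations, we replace join-semidistributivity by the exclusion of two small sublattices; this is optimal.
For infinite lattices with canonical join representations, we show that the flag property is equivalent to the existence of the map $\kappa$, and not to semidistributivity.
Finally, canonical join complexes obey no further hereditary restriction, and recognizing the flag ones is NP-complete.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
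\tableofcontents

\section{Introduction}

Let $L$ be a complete lattice, for instance a finite one.
A subset $A$ \newword{refines} a subset $B$ if every member of $A$ lies below a member of $B$.
An irredundant join $w=\Join A$ is the \newword{canonical join representation} of $w$ if $A$ refines every set whose join is $w$.
The sets $A$ that arise this way are the faces of the \newword{canonical join complex} $\Gamma(L)$, introduced by Reading~\cite{arcs}.
A finite lattice is join-semidistributive exactly when all of its elements have canonical join representations \cite[Theorem~2.24]{FJN}.
For such a lattice, Barnard \cite[Theorems~1.1 and~1.2]{Barnard} proved that three properties are equivalent: $\Gamma(L)$ is flag, $L$ is meet-semidistributive, and $L$ is crosscut-simplicial.
(That the second implies the third is due to McConville~\cite{crosscut}.)

The implication from semidistributivity to the flag property has since been extended to the canonical complex of Albertin and Pilaud~\cite{AP}, to lattices of torsion classes~\cite{BCZ}, and, by Barnard and Hanson \cite[Theorem~B]{BH}, to all well-separated completely semidistributive lattices.
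Here we extend the full equivalence.
We measure how far the complex is from being flag, we weaken join-semidistributivity as far as possible, and we treat infinite lattices.

Fix an integer $n\ge1$.
A simplicial complex, possibly with infinite faces, is \newword{$n$-flag} if a set is a face as soon as all of its subsets with at most $n+1$ elements are faces.
For a finite complex this says that minimal non-faces have at most $n+1$ elements, and $1$-flag means flag.
The matching law is the following, required for all $x,u\in L$ and all nonempty $Y\subseteq L$:
\begin{equation}\label{MS}\tag{$MS_n$}
\begin{gathered}
\text{if $\textstyle x\meet\Join Y'=u$ for every nonempty $Y'\subseteq Y$ with $|Y'|\le n$,}\\
\text{then $\textstyle x\meet\Join Y=u$.}
\end{gathered}
\end{equation}
For $n=1$ this is complete meet-semidistributivity, which for finite $L$ is ordinary meet-semidistributivity.
In general, \eqref{MS} is related to Huhn's $n$-distributive identity~\cite{Huhn} as the semidistributive law is related to the distributive law.
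(Other weakenings of semidistributivity indexed by an integer appear in \cite{Bergman,Geyer}.)

Write $\Irr(L)$ for the set of completely join-irreducible elements, and $j_*$ for the largest element strictly below $j\in\Irr(L)$.
The \newword{minimal join complex} $\M(L)$ consists of the sets $A\subseteq\Irr(L)$ such that
\[
a\not\le a_*\join\Join(A\setminus\{a\})\qquad\text{for each }a\in A.
\]
For finite $L$ its faces are the join representations that cannot be properly refined, so every element is the join of a face.
If $L$ is also join-semidistributive, then $\M(L)=\Gamma(L)$ (Lemma~\ref{equal}).
Let $X_6$ and $X_7$ be the lattices in Figure~\ref{fig}.
Our main result is the following.

\begin{theorem}\label{main}
Suppose that $L$ is a finite lattice with no sublattice isomorphic to $X_6$ or $X_7$, and let $n\ge1$.
The following are equivalent:
\begin{enumerate}
\item\label{m1} $\M(L)$ is $n$-flag.
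\item\label{m2} $L$ satisfies \eqref{MS}.
\item\label{m3} If $p$ and the members of a set $P$ all cover one element of $L$, and $p\le\Join P$, then $p\le\Join P'$ for some $P'\subseteq P$ with $|P'|\le n$.
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.8]
\node (0) at (0,0) {$\0$}; \node (j) at (-1.4,1.5) {$j$};
\node (x) at (.8,1) {$x$}; \node (y) at (0,2) {$y$};
\node (u) at (1.6,2) {$u$}; \node (1) at (0,3.2) {$\1$};
\draw (0)--(j)--(1) (0)--(x)--(y)--(1) (x)--(u)--(1);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.8]
\node (0) at (0,0) {$\0$}; \node (j) at (-1.4,1.4) {$j$};
\node (x) at (.8,.8) {$x$}; \node (y) at (.1,1.7) {$y$};
\node (d) at (-.6,2.6) {$d$}; \node (u) at (1.6,2) {$u$};
\node (1) at (.2,3.4) {$\1$};
\draw (0)--(j)--(d)--(1) (0)--(x)--(y)--(d) (x)--(u)--(1);
\end{tikzpicture}
\caption{The lattices $X_6$ (left) and $X_7$ (right).}
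\label{fig}
\end{figure}

The lattices $X_6$ and $X_7$ are two of the six obstructions to semidistributivity found by Davey, Poguntke and Rival~\cite{DPR}.
Each fails both semidistributive laws and the modular law.
Thus Theorem~\ref{main} applies to every finite join-semidistributive, meet-semidistributive or modular lattice.
For join-semidistributive $L$, the case $n=1$ is Barnard's theorem.
If that theorem says $\Gamma(L)$ is not flag, then the largest minimal non-face has exactly $n+1$ elements, where $n$ is least such that \eqref{MS} holds.
We also obtain a characterization that assumes only finiteness.

\begin{corollary}\label{nohyp}
A finite lattice $L$ is meet-semidistributive if and only if $\M(L)$ is flag and $L$ has no sublattice isomorphic to $X_6$ or $X_7$.
The same holds with ``$\M(L)$ is flag'' replaced by ``$L$ is crosscut-simplicial''.
\end{corollary}

Neither exclusion can be dropped (Example~\ref{excluded}).
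So the class in Theorem~\ref{main} is the largest sublattice-closed class of finite lattices on which Barnard's equivalence holds.

We turn to infinite lattices.
For $j\in\Irr(L)$, let $\K(j)=\{x\in L: x\ge j_*,\ x\not\ge j\}$, and let $\kappa(j)$ be the largest element of $\K(j)$ if there is one.
A lattice is \newword{strongly atomic} if, whenever $u<v$, some element of $[u,v]$ covers $u$.
The descending chain condition implies this property.

\begin{theorem}\label{infinite}
Suppose that $L$ is a complete lattice satisfying one of the following:
\begin{enumerate}
\item[(I)] Every element has a canonical join representation.
\item[(II)] $L$ is algebraic and completely join-semidistributive.
\end{enumerate}
Then $\Gamma(L)$ is $n$-flag if and only if \eqref{MS} holds whenever $x$ covers $u$.
In particular, $\Gamma(L)$ is flag if and only if $\kappa(j)$ exists for every $j\in\Irr(L)$.

If $L$ is also strongly atomic, then $\Gamma(L)$ is $n$-flag if and only if $L$ satisfies \eqref{MS}.
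In that case $\Gamma(L)$ is flag if and only if $L$ is completely semidistributive.
\end{theorem}

The word-for-word infinite version of Barnard's theorem is false: Example~\ref{descending} satisfies (I) and (II) and has a flag complex, but is not meet-semidistributive.
Our arguments also remove well-separatedness from the theorem of Barnard and Hanson.

\begin{corollary}\label{csd}
The canonical join complex of every completely semidistributive lattice is flag.
\end{corollary}

One might hope for more in two directions.
The flag property might force some law in an arbitrary finite lattice, and canonical join complexes might satisfy further local restrictions.
Neither is the case.

\begin{theorem}\label{universal}\leavevmode
\begin{enumerate}
\item\label{u1} Every finite lattice is isomorphic to an interval in a finite lattice whose minimal join complex is flag.
\item\label{u2} Every finite $n$-flag complex is isomorphic to an induced subcomplex of $\Gamma(L)$ for some finite join-semidistributive lattice $L$ satisfying \eqref{MS}.
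\end{enumerate}
\end{theorem}

There are, however, global restrictions.
Answering a question of Barnard, Segovia~\cite{Segovia} used the fundamental theorem of Reading, Speyer and Thomas~\cite{RST} to find an induced subcomplex of a canonical join complex that is not itself a canonical join complex.
With the same tool we show that the restrictions are computationally hard.
A \newword{canonical join graph} is the $1$-skeleton of $\Gamma(L)$ for a finite semidistributive lattice $L$.

\begin{theorem}\label{NP}
The complement of a finite triangle-free graph $H$ is a canonical join graph if and only if $H$ is $3$-colorable.
It is NP-complete to decide whether a given graph is a canonical join graph.
\end{theorem}

\section{Motivation and Examples}

Our first example explains the law \eqref{MS}.
The others show why the hypotheses above are needed.

\begin{example}[Points in convex position]\label{convex}
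For a finite set $X\subset\mathbb{R}^d$, the intersections of $X$ with convex sets form a join-semidistributive lattice.
Its canonical join complex consists of the subsets of $X$ in convex position, and Carath\'eodory's theorem shows that this complex is $(d+1)$-flag.
For such atomistic lattices, Libkin~\cite{Libkin} showed that the Carath\'eodory number is detected by Huhn's identities.
Those identities do not detect the flag property in general, as the pentagon shows.

For $n\ge2$, let $X$ consist of the $n$ vertices of a simplex and one interior point.
The resulting lattice $Q_n$ is the Boolean lattice of rank $n+1$ with one coatom removed, and $\Gamma(Q_n)$ is the boundary of the simplex on $X$.
By Theorem~\ref{main}, $Q_n$ satisfies \eqref{MS} but not $(MS_{n-1})$.
\end{example}

\begin{example}[The excluded lattices]\label{excluded}
In both $X_6$ and $X_7$, the join-irreducible elements are $j,x,y,u$.
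The complex $\M(X_6)$ consists of the disjoint edges $\{j,x\}$ and $\{y,u\}$, and $\M(X_7)$ is the path obtained by adding $\{j,u\}$.
Both are flag.
No element of either lattice has three upper covers, so condition~\eqref{m3} of Theorem~\ref{main} holds with $n=1$.
Yet $j\meet y=j\meet u=\0$ and $j\le y\join u$, so meet-semidistributivity fails.
\end{example}

\begin{example}[An ascending chain]\label{ascending}
Let $L$ be $\{0,1,2,\ldots\}\times\{0,1\}$ with a top element $\1$ adjoined.
Each interval $[\0,w]$ with $w\ne\1$ is finite and distributive, and $\1$ is not the join of two smaller elements.
Hence $L$ is completely join-semidistributive.
The complex $\Gamma(L)$ is the star joining $j=(0,1)$ to the elements $(k,0)$ with $k\ge1$, so it is flag.
But $\K(j)$ has no largest element.
Thus algebraicity cannot be omitted from (II), even under the descending chain condition.
\end{example}

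\begin{example}[A descending chain]\label{descending}
Let $L$ consist of $\0$, $\1$, $y$, $z$ and three chains
\[
b_1>b_2>\cdots,\qquad c_0>c_2>\cdots,\qquad c_1>c_3>\cdots.
\]
The remaining relations are $b_i<c_k$ for $k\le i$, $y<c_k$ for odd $k$, and $z<c_k$ for even $k$.
The upper bounds of any incomparable pair form a finite chain, and the ascending chain condition holds.
So $L$ is a complete, algebraic lattice.

For odd $k$, a set with join $c_k$ has a member not below $c_{k+2}$, which is then above $b_{k+1}$.
It also has a member not below $b_1$, which is then above $y$.
So $c_k=y\join b_{k+1}$ canonically.
Likewise $c_k=z\join b_{k+1}$ canonically for even $k$, and comparison with $c_0$ and $c_1$ shows that $\1=y\join z$ canonically.
All other nonzero elements lie in $\Irr(L)$.
Thus $L$ satisfies (I), hence also (II) by Lemma~\ref{labels}, and $\Gamma(L)$ is a tree.
However, $b_1\meet y=b_1\meet z=\0$ while $b_1\le y\join z$.
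(It was known that $\kappa$ can exist without complete semidistributivity \cite[Example~3.18]{RST}.)
\end{example}

\begin{example}[Free lattices]
The other implication fails if we give up completeness and consider only finite joins.
Free lattices are semidistributive, and their elements have canonical join representations in this finitary sense \cite[Chapter~I]{FJN}.
In the free lattice on $x,y,z$, put $t=(x\join y)\meet z$.
The generators are join-prime, so $x\join y$ is canonical and neither $y$ nor $z$ lies below $x\join t$.
By Whitman's condition, every finite set with join $x\join t$ then has a member above $t$.
Hence $x\join t$ is canonical, and so is $y\join t$.
Since $t\le x\join y$, the set $\{x,y,t\}$ is a minimal non-face of size three.
\end{example}

\section{Semidistributive laws and minimal non-faces}

\subsection{Definitions}

All lattices from now on are complete.
A lattice is \newword{join-semidistributive} if $x\join y=x\join z$ implies $x\join(y\meet z)=x\join y$, and \newword{completely join-semidistributive} if it satisfies the dual of $(MS_1)$.
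It is \newword{algebraic} if every element is a join of compact elements; in that case every $j\in\Irr(L)$ is compact.
We write $\can(w)$ for the canonical join representation of $w$.

Call $j\in\Irr(L)$ \newword{$n$-Helly} if the following holds for every nonempty $Y\subseteq\K(j)$:
if each nonempty subset of $Y$ with at most $n$ elements has its join in $\K(j)$, then $\Join Y\in\K(j)$.
Since $y\in\K(j)$ means $j\meet y=j_*$, this is \eqref{MS} for $x=j$ and $u=j_*$.
An $n$-Helly element is $(n+1)$-Helly, and $j$ is $1$-Helly exactly when $\kappa(j)$ exists.

The next two lemmas use standard arguments; compare \cite{AN,Gorbunov} and \cite[Section~3.1]{Barnard}.

\begin{lemma}\label{labels}
Suppose that $L$ satisfies \textup{(I)} or \textup{(II)}.
Then $L$ is completely join-semidistributive.
Whenever $p$ covers $u$, there is a least element $j$ with $j\le p$ and $j\not\le u$, and it satisfies $j\in\Irr(L)$ and $j_*\le u$.
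Every compact element has a canonical join representation.
\end{lemma}

\begin{proof}
Assume (I), and let $x\join y=w$ for all $y\in Y$.
Each member of $\can(w)$ lies below $x$ or below every $y\in Y$, so $x\join\Meet Y=w$.
This proves the first assertion.
For the second, take $j=\Meet\{t:u\join t=p\}$.
Then $u\join j=p$, and everything strictly below $j$ lies below $j\meet u<j$.

Let $w$ be compact.
By Zorn's lemma, each element strictly below $w$ lies below a lower cover of $w$.
For each lower cover $c$, let $\eta(c)$ be the least element below $w$ and not below $c$, and let $A$ be the set of these elements.
Then $\Join A$ lies below no lower cover, so it equals $w$.
The join is irredundant because $\eta(c')\le c$ for $c'\ne c$.
Any set with join $w$ has a member not below $c$, and that member lies above $\eta(c)$.
Thus $A=\can(w)$.
\end{proof}

\begin{lemma}\label{equal}
For every $L$ we have $\Gamma(L)\subseteq\M(L)$.
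Equality holds if $L$ satisfies \textup{(I)}.
It also holds if $L$ is join-semidistributive and each $\K(j)$ is closed under joins of nonempty chains, and in particular if $L$ satisfies \textup{(II)}.
\end{lemma}

\begin{proof}
Let $A=\can(w)$ and $a\in A$.
Since $A$ is an antichain, it does not refine $\{x:x<a\}\cup(A\setminus\{a\})$.
The join of that set is therefore not above $a$.
This shows that $a\in\Irr(L)$ and that $A\in\M(L)$.

Conversely, let $A\in\M(L)$ and $w=\Join A$.
This join is irredundant.
Under (I), the set $\can(w)$ refines $A$.
If some $a\in A$ were missing from $\can(w)$, we would get $w\le a_*\join\Join(A\setminus\{a\})$, which is false.
So $A\subseteq\can(w)$, and irredundancy gives equality.

Under the second hypothesis, let $\Join S=w$ and $a\in A$.
By Zorn's lemma, choose $u$ maximal in $\K(a)$ subject to $a_*\join\Join(A\setminus\{a\})\le u\le w$.
Some $s\in S$ is not below $u$, and maximality gives $u\join s=w=u\join a$.
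Hence $u\join(s\meet a)=w$.
Since $a_*\le u<w$, this forces $a\le s$.
Thus $A$ refines $S$.
Finally, under (II) each $j\in\Irr(L)$ is compact, so $\K(j)$ is closed under joins of nonempty chains.
\end{proof}

\begin{lemma}\label{law}
Suppose that $L$ is finite or satisfies \textup{(I)} or \textup{(II)}.
Then every $j\in\Irr(L)$ is $n$-Helly if and only if \eqref{MS} holds whenever $x$ covers $u$.
If $L$ is strongly atomic, both conditions are equivalent to \eqref{MS}.
\end{lemma}

\begin{proof}
The $n$-Helly property is an instance of \eqref{MS} at a cover.
Conversely, suppose that $x,u,Y$ violate \eqref{MS}, and that $x$ covers $u$ or $L$ is strongly atomic.
Then some $p\le x\meet\Join Y$ covers $u$.
Choose $j$ minimal with $j\le p$ and $j\not\le u$, by finiteness or Lemma~\ref{labels}.
Then $j\in\Irr(L)$ and $j_*\le u$.
If $Y'\subseteq Y$ is nonempty and $|Y'|\le n$, then $x\meet\Join Y'=u$, so $\Join Y'\in\K(j)$.
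As $j\le\Join Y$, the element $j$ is not $n$-Helly.
\end{proof}

\subsection{The flag property}

One direction needs no hypothesis.

\begin{proposition}\label{easy}
If every $j\in\Irr(L)$ is $n$-Helly, then $\M(L)$ is $n$-flag.
\end{proposition}

\begin{proof}
Suppose that all subsets of $A$ with at most $n+1$ elements are faces, and let $j\in A$.
Put $Y=\{j_*\}\cup\{j_*\join a:a\in A\setminus\{j\}\}$.
Each nonempty subset of $Y$ with at most $n$ elements has its join in $\K(j)$.
Hence $j\not\le\Join Y=j_*\join\Join(A\setminus\{j\})$.
\end{proof}

For the converse, the only consequence of join-semidistributivity that we need is the following exchange condition, required for every $j\in\Irr(L)$:
\begin{equation}\label{E}\tag{$E$}
\text{if $x,y,u\in\K(j)$, \ $x\le y\le x\join j$ \ and \ $x\le u$, \ then $y\join u\in\K(j)$.}
\end{equation}

\begin{lemma}\label{exchange}
If $L$ has no sublattice isomorphic to $X_6$ or $X_7$, then $L$ satisfies \eqref{E}.
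In particular, every join-semidistributive lattice satisfies \eqref{E}.
\end{lemma}

\begin{proof}
Suppose that $j,x,y,u$ violate \eqref{E}.
Put $d=x\join j$ and $w=y\join u$, so that $d\le w$.
If $y\le j$, then $y=j_*$ and $w=u\in\K(j)$, which is false.
So $d>j$.
Consequently, every $t\in\K(j)\cap[x,d]$ is incomparable to $j$, with $t\meet j=j_*$ and $t\join j=d$.
Let $u'=u\meet d$ and $y'=y\join u'$.
Both lie in $[x,d]$, and $u'\in\K(j)$.

If $y'\notin\K(j)$, then $y'=d$.
Hence $y$ and $u'$ are incomparable, and
\[
\{j_*,\ j,\ y\meet u',\ y,\ u',\ d\}
\]
is a sublattice isomorphic to $X_6$.

Suppose instead that $y'\in\K(j)$.
Then $y'$ and $u$ are incomparable, because $y'\join u=w\notin\K(j)$.
From $u'\le y'\le d$ we get $y'\meet u=d\meet u=u'$.
Therefore $u'<y'<d$ and $u\not\le d$.
Moreover $u\join j\ge d\ge y$, so $u\join j=u\join d=w$.
Since also $u\meet j=j_*$, the set
\[
\{j_*,\ j,\ u',\ y',\ d,\ u,\ w\}
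\]
is a sublattice isomorphic to $X_7$.

For the last assertion, note that in both lattices of Figure~\ref{fig} we have $u\join j=u\join y\ne u\join(j\meet y)$.
\end{proof}

As in Barnard's proof, we find a non-face by pushing a set as low as possible.
In the infinite case, a canonical join representation does this for us.

\begin{lemma}\label{refine}
Suppose that $L$ is finite or satisfies \textup{(I)} or \textup{(II)}.
Let $j\in\Irr(L)$ and $Y\subseteq\K(j)$ with $j\le\Join Y$.
Then there is a set $B\subseteq\Irr(L)$ refining $Y$ such that $w=j_*\join\Join B$ lies above $j$, and
\begin{equation}\label{wb}
w_b:=j_*\join b_*\join\Join(B\setminus\{b\})<w\qquad\text{for each }b\in B.
\end{equation}
\end{lemma}

\begin{proof}
If $L$ is finite, choose an order ideal $I$ of the poset $\Irr(L)$ that is minimal subject to refining $Y$ and satisfying $j\le j_*\join\Join I$.
Let $B$ be its set of maximal elements.
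For $b\in B$, the set $I\setminus\{b\}$ is a smaller order ideal, and $w_b=j_*\join\Join(I\setminus\{b\})$.
So $j\not\le w_b$.

Under (I), put $w=\Join Y$.
Under (II), use the compactness of $j$ to choose a finite set of compact elements that refines $Y$ and has join $w\ge j$; then $w$ is compact.
In either case $\can(w)$ exists and refines $Y$.
Let $B=\{b\in\can(w):b\not\le j_*\}$, so that $w=j_*\join\Join B$.
If $w_b=w$, then $b$ lies below $j_*$, below $b_*$, or below another member of $B$.
All three are impossible.
\end{proof}

\begin{proposition}\label{hard}
Suppose that $L$ satisfies \eqref{E}, and that $L$ is finite or satisfies \textup{(I)} or \textup{(II)}.
If $\M(L)$ is $n$-flag, then every $j\in\Irr(L)$ is $n$-Helly.
\end{proposition}

\begin{proof}
Suppose that $Y\subseteq\K(j)$ shows that $j$ is not $n$-Helly.
Take $B$, $w$ and $w_b$ from Lemma~\ref{refine}.
Since $B$ refines $Y$, we have $j\notin B$.
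Since $j\le j_*\join\Join B$, the set $B\cup\{j\}$ is not a face.
We show that all of its subsets with at most $n+1$ elements are faces.

By \eqref{wb}, $b\not\le w_b$ for each $b\in B$.
Hence $B$ is a face, and so are its subsets.
It remains to consider $B'\cup\{j\}$, where $B'\subseteq B$ and $1\le|B'|\le n$.
The set $B'$ refines a subset of $Y$ with at most $n$ elements, so $y=j_*\join\Join B'$ lies in $\K(j)$.
This is the required condition at the vertex $j$.

Suppose that the condition fails at $b\in B'$.
This means that $b\le x\join j$, where
\[
x=j_*\join b_*\join\Join(B'\setminus\{b\}).
\]
Then $x\le y=x\join b\le x\join j$, and $x\le w_b$.
In particular $w_b\join j\ge b$, so $w_b\join j=w>w_b$ and therefore $w_b\in\K(j)$.
Now \eqref{E}, with $u=w_b$, shows that $w=y\join w_b$ lies in $\K(j)$.
This contradicts $j\le w$.
\end{proof}

\begin{proof}[Proof of the equivalence of \eqref{m1} and \eqref{m2} in Theorem~\ref{main}]
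By Lemma~\ref{exchange} and Propositions~\ref{easy} and~\ref{hard}, $\M(L)$ is $n$-flag exactly when every $j\in\Irr(L)$ is $n$-Helly.
Finite lattices are strongly atomic, so Lemma~\ref{law} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
By Lemma~\ref{labels}, $L$ is completely join-semidistributive, so it satisfies \eqref{E}.
By Lemma~\ref{equal}, $\Gamma(L)=\M(L)$.
Apply Propositions~\ref{easy} and~\ref{hard} and Lemma~\ref{law}, recalling that $j$ is $1$-Helly exactly when $\kappa(j)$ exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{csd}]
Each $j\in\Irr(L)$ is $1$-Helly, so $\K(j)$ is closed under nonempty joins.
Lemma~\ref{equal} gives $\Gamma(L)=\M(L)$, and Proposition~\ref{easy} applies.
\end{proof}

\subsection{Crosscut-simplicial lattices}

A finite lattice is \newword{crosscut-simplicial} if no interval $[x,y]$ has a proper subset of its atoms joining to $y$.
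Equivalently, no upper cover of an element lies below the join of its other upper covers.
This is condition~\eqref{m3} of Theorem~\ref{main} for $n=1$.

\begin{proof}[Proof of the equivalence of \eqref{m2} and \eqref{m3} in Theorem~\ref{main}]
Assume \eqref{MS}, and let $p$ and the members of $P$ cover $u$.
If no subset of $P$ with at most $n$ elements has its join above $p$, then $p\meet\Join P'=u$ for all such nonempty subsets $P'$.
Hence $p\not\le\Join P$.
This proves \eqref{m3}.

Now suppose that \eqref{MS} fails.
By Lemma~\ref{law}, some $Y\subseteq\K(j)$ shows that $j$ is not $n$-Helly.
An inclusion-minimal subset of $Y$ with join above $j$ has size $m>n$.
Fix $j$ and $m$.
Call a tuple $(x;y_1,\ldots,y_m)$ \newword{admissible} if $j_*\le x\le y_i$ for all $i$, and
\[
j\le y_1\join\cdots\join y_m,\qquad j\not\le v_k:=\Join_{i\ne k}y_i\quad\text{for all }k.
\]
There is an admissible tuple with $x=j_*$.
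Choose one with $x$ maximal and, for that $x$, with $(y_1,\ldots,y_m)$ minimal in $L^m$.
Then
\begin{equation}\label{star}
\text{for each $t>x$ there is a $k$ with $j\le t\join v_k$,}
\end{equation}
since otherwise $(t;t\join y_1,\ldots,t\join y_m)$ would be admissible.

We claim that each $y_i$ covers $x$.
We have $y_i\not\le v_i$ and $x\le v_i$, so $y_i>x$.
Let $t\le y_i$ cover $x$.
Since $t\le v_k$ for $k\ne i$, statement~\eqref{star} gives $j\le t\join v_i$.
Replacing $y_i$ by $t$ therefore keeps the tuple admissible, and minimality gives $y_i=t$.

The element $p=x\join j$ also covers $x$.
Indeed, if $x<t<p$, then $x,t\in\K(j)$.
By \eqref{E} we get $t\join v_k\in\K(j)$ for every $k$, contradicting \eqref{star}.
Now $p\le y_1\join\cdots\join y_m$, whereas any $n$ of the $y_i$ lie below some $v_k$, and $p\not\le v_k$.
So \eqref{m3} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nohyp}]
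A meet-semidistributive lattice contains neither $X_6$ nor $X_7$, by Example~\ref{excluded}.
Both assertions now follow from Theorem~\ref{main} with $n=1$.
\end{proof}

\begin{remark}
The excluded sublattices entered only through \eqref{E}, so Theorem~\ref{main} holds for every finite lattice satisfying \eqref{E}.
This includes the upper semimodular lattices, where $x\join j$ covers $x$ for each $x\in\K(j)$.
For a geometric lattice, $\M(L)$ is the independence complex of the associated simple matroid, and its minimal non-faces are the circuits.
\end{remark}

\section{Lattice-theoretic constructions}

\subsection{Sublattices and quotient lattices}

The canonical join complex of a sublattice of $L$ may have no vertex in common with $\Gamma(L)$.
Nevertheless, the bound on minimal non-faces is inherited.

\begin{corollary}
Suppose that $L$ is a finite join-semidistributive lattice and $\Gamma(L)$ is $n$-flag.
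Then every sublattice and every quotient of $L$ has an $n$-flag canonical join complex.
\end{corollary}

\begin{proof}
Sublattices inherit join-semidistributivity and \eqref{MS}, so Theorem~\ref{main} applies to them.
The complex of a quotient is an induced subcomplex of $\Gamma(L)$ by \cite[Section~4.1]{Barnard}.
\end{proof}

\subsection{Intervals}

Here and in the next subsection, we specify a lattice as the family of subsets of a finite set that are closed under certain rules.
Meets are intersections.

\begin{proof}[Proof of Theorem~\ref{universal}\eqref{u1}]
Let $L$ be finite.
For each $j\in\Irr(L)$, take a block of three symbols $p_j,c_j,b_j$.
Let $L'$ consist of the sets $X$ of symbols that obey these rules for every $j$:
\begin{enumerate}
\item[(a)] If $b_j\in X$, then $c_j\in X$.
\item[(b)] If $c_j,p_j\in X$, then $b_j\in X$.
\item[(c)] If $b_j\in X$ and $j\le\Join\{i:p_i\in X\}$ in $L$, then $p_j\in X$.
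\end{enumerate}
The members of $L'$ that contain every $b_j$ form an interval.
It is isomorphic to $L$ via $X\mapsto\Join\{i:p_i\in X\}$.

The join-irreducible elements of $L'$ are $P_j=\{p_j\}$, $C_j=\{c_j\}$ and $B_j=\{c_j,b_j\}$, with $(B_j)_*=C_j$.
The pairs $\{B_j,C_j\}$ and $\{B_j,P_j\}$ are non-faces of $\M(L')$.
Let $A\subseteq\Irr(L')$ contain none of these pairs, and let $a\in A$ have index $j$.
The union of $a_*$ and the other members of $A$ does not contain $a$, and it meets the $j$th block in $\emptyset$, $\{p_j\}$ or $\{c_j\}$.
No rule can then add a symbol to that block, so $a\not\le a_*\join\Join(A\setminus\{a\})$.
Thus $A$ is a face, and $\M(L')$ is flag.
\end{proof}

\subsection{Induced subcomplexes}

To realize a given complex, we give each minimal non-face its own set of atoms.

\begin{proof}[Proof of Theorem~\ref{universal}\eqref{u2}]
Let $\Delta$ be a finite $n$-flag complex with vertex set $V$, and let $\N$ be its set of minimal non-faces.
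Each $F\in\N$ has $2\le|F|\le n+1$.
Put
\[
S=\{(F,v):v\in F\in\N\},
\]
let $S_v$ be the set of pairs in $S$ with second entry $v$, and let $\widehat F$ be the set of pairs with first entry $F$.
Let $L$ consist of the sets $X\subseteq V\sqcup S$ that obey these rules:
\begin{enumerate}
\item[(a)] If $v\in X\cap V$, then $S_v\subseteq X$.
\item[(b)] If $v\in F\in\N$ and $S_v\cup\widehat F\subseteq X$, then $v\in X$.
\end{enumerate}
A join in $L$ is the union together with the vertices that (b) forces.
In particular, it contains no new element of $S$.

Suppose that $X\join Y=X\join Z=W$.
An element of $W$ that is not forced by (b) from $W\cap S$ lies in $(X\cup Y)\cap(X\cup Z)=X\cup(Y\cap Z)$.
This applies to every element of $W\cap S$, so the forced vertices also lie in $X\join(Y\cap Z)$.
Hence $L$ is join-semidistributive.

The join-irreducible elements are the singletons $\{s\}$ with $s\in S$ and the sets $j_v=S_v\cup\{v\}$, where $(j_v)_*=S_v$.
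The singletons are $1$-Helly.
If a family in $\K(j_v)$ has $v$ in its join, then its union contains $\widehat F$ for some $F\ni v$.
Every member of the family contains $S_v$, so some $|F|-1\le n$ members already have $v$ in their join.
Thus $j_v$ is $n$-Helly, and $L$ satisfies \eqref{MS} by Lemma~\ref{law}.

Finally, let $v\in A\subseteq V$.
The join of $(j_v)_*$ with the elements $j_u$ for $u\in A\setminus\{v\}$ meets $S$ in $\bigcup_{u\in A}S_u$.
It contains $v$ exactly when $v\in F\subseteq A$ for some $F\in\N$.
So $\{j_v:v\in A\}$ is a face of $\M(L)=\Gamma(L)$ exactly when $A\in\Delta$.
\end{proof}

\subsection{Canonical join graphs}

Let $\to$ be a reflexive relation on a finite set.
Write $x\onto y$ if $y\to z$ always implies $x\to z$, and $x\into y$ if $z\to x$ always implies $z\to y$.
Each of $x\onto y$ and $x\into y$ implies $x\to y$.
The relation $\to$ defines a \newword{two-acyclic factorization system} if:
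\begin{enumerate}
\item[(i)] $x\to z$ if and only if $x\onto y\into z$ for some $y$;
\item[(ii)] each of $x\onto y\onto x$, \ $x\into y\into x$ and $x\onto y\into x$ implies $x=y$.
\end{enumerate}
By \cite[Theorem~1.2]{RST}, these relations are, up to isomorphism, exactly the relations $i\not\le\kappa(j)$ on $\Irr(L)$ for finite semidistributive lattices $L$.
By Lemma~\ref{equal}, distinct $i$ and $j$ form an edge of $\Gamma(L)$ exactly when $i\le\kappa(j)$ and $j\le\kappa(i)$.
So the complements of canonical join graphs are the underlying simple graphs of these relations.
Below, arrows, sources and sinks are taken with loops ignored.

\begin{proof}[Proof of Theorem~\ref{NP}]
Suppose that the triangle-free graph $H$ underlies a relation satisfying (i) and (ii), and let $x\to z$ be an arrow.
The element $y$ in (i) must be $x$ or $z$, since there are no triangles.
Hence $x\onto z$ or $x\into z$.
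By (ii), it follows that no two arrows are opposite to each other.
If $x\onto z$, then $z$ is a sink, because an arrow $z\to t$ would give a triangle on $x,z,t$.
Similarly, if $x\into z$, then $x$ is a source.
Thus every arrow leaves a source or enters a sink.
The sources, the other sinks, and the remaining vertices form three independent sets.

Conversely, color $H$ properly with $1,2,3$, orient each edge toward its larger color, and add loops.
Every arrow $x\to z$ leaves a source, in which case $x\into z$, or enters a sink, in which case $x\onto z$.
This gives the ``only if'' part of (i), and the ``if'' part holds for any reflexive relation.
Condition (ii) holds because there are no opposite arrows.

Deciding whether a triangle-free graph is $3$-colorable is NP-complete~\cite{MP}, so recognizing canonical join graphs is NP-hard.
The problem is in NP because (i) and (ii) can be checked in polynomial time.
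\end{proof}

\section{Discussion and open problems}

Examples~\ref{ascending} and~\ref{descending} locate two ways in which the finite theorem breaks down in infinite lattices.
The second is accounted for by passing from semidistributivity to $\kappa$.
We excluded the first by assuming (I) or (II), which we needed for Lemma~\ref{refine}.
We do not know whether it is enough to exclude it directly.

\begin{question}
Suppose that $L$ is completely join-semidistributive, every element is a join of members of $\Irr(L)$, and each $\K(j)$ is closed under joins of nonempty chains.
If $\Gamma(L)$ is flag, must $\kappa(j)$ exist for every $j$?
\end{question}

Barnard \cite[Section~5]{Barnard} also asks which graphs arise from congruence uniform lattices when the vertices are labeled by the steps of a doubling sequence.
Theorem~\ref{NP} concerns unlabeled graphs and does not settle this.

\begin{question}
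Is it NP-complete to recognize the labeled canonical join graphs of congruence uniform lattices?
\end{question}

\end{document}
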